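# Locally finite two- and three-loop amplitudes for multi-Higgs production in association with any number of jets

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct locally finite integrands for Higgs production with any number of jets through a top-quark loop, at two and at three loops, in every partonic channel and at full colour. The construction also covers two-loop QCD amplitudes with a tree-level Born term and arbitrarily many partons. We use Doust's interpolating gauge, in which the unphysical gluon modes propagate on a second cone. After a simple treatment of two- and three-point subgraphs, a singularity survives only when each jet meets the hard subgraph through one physically polarized line. A recursive subtraction removes these singularities graph by graph, and point by point in the momentum of the top loop. The counterterms sum to a universal factor, which we trade for a gauge-invariant form factor whose two-loop integrals involve at most three partons. Finiteness is established by power counting on all pinch surfaces, for generic kinematics.

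## 1 Introduction

Higgs bosons accompanied by jets are produced mainly through a top-quark loop, so their virtual corrections begin at two loops and depend on many scales. This paper concerns the amplitudes for

$$
a_1(p_1)+a_2(p_2)\to a_3(p_3)+\dots+a_n(p_n)+h(q_1)+\dots+h(q_m), \tag{1.1}
$$

where each $a_i$ is a gluon or a massless quark or antiquark. Such an amplitude can be integrated numerically in four dimensions once its infrared (IR) and ultraviolet (UV) singularities have been removed from the integrand.

At one loop, local subtractions are known for any number of partons [1, 2]. At two loops, Anastasiou, Sterman and collaborators make the Feynman-gauge Ward identities hold in the integrand and then subtract form factors. Their method covers colourless final states in lepton annihilation [3], quark annihilation [4, 5] and gluon fusion [6]. It has been pursued for real-virtual corrections [7] and at three loops [8]. In other directions, Ma's forest formula derives wide-angle factorization from all-order subtractions [9], and Bargieła writes particular two-loop QCD amplitudes in a basis of finite integrals [10].

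The two closest results are recent. Anastasiou et al. treat two-loop amplitudes with arbitrary external states in massless QED [11]. Venkata treats (1.1) at two loops for $n=3$, in the channels with a quark line [12], using the G–K decomposition of Grammer and Yennie [13]. The cancellations in Ref. [12] hold after the top loop has been integrated and its attachments summed, and the extension to more complicated processes is left as an expectation. We know of no general construction for two-loop QCD amplitudes with several jets.

We show that for any $n$ and any choice of partons, through two orders in $\alpha_s$ beyond the Born approximation, the renormalized amplitude can be written as

$$
\boxed{\;\mathcal M=\mathcal F\,\mathcal N_O^{-1}\,\mathcal N.\;} \tag{1.2}
$$

Here $\mathcal N$ and $\mathcal N_O$ are sums of explicitly defined, locally finite integrals. The matrix $\mathcal F$ is the form factor of a gauge-invariant operator with $n$ fields. It carries all the IR poles and depends only on the external partons. For top-induced processes, Eq. (1.2) covers the two- and three-loop amplitudes, including $gg\to g+mH$. It also covers two-loop amplitudes with a tree-level Born term, such as an off-shell photon with any number of jets, or five or more partons alone. It thus extends Ref. [12] in multiplicity, channel and loop order, and gives a non-abelian counterpart of Ref. [11].

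Several ingredients are borrowed. The gauge is due to Doust [14] and to Baulieu and Zwanziger [15]. Nagy and Soper studied it at one loop, observed that it removes collinear singularities, and proposed it for higher-order subtractions [16]. Power counting in physical gauges goes back to Ref. [17]. Our recursion is modelled on Zimmermann's short-distance expansion [18] and on ladder factorization [19]. Averaging over transverse loop momenta and matching to a form factor come from Refs. [3, 4]. What we add is the analysis of pinch surfaces and unintegrated subgraphs at second order, a subtraction for $n$ jets with its proof, and Eq. (1.2).

Section 2 sets up the gauge, the pinch surfaces and the power counting. Section 3 removes the singularities that are artefacts of unintegrated subgraphs. Section 4 subtracts the rest and derives Eq. (1.2). We conclude in Sec. 5, and Appendix A checks the poles.

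## 2 Kinematics and conventions

We take $n\ge2$ and, until Sec. 4.4, $m\ge1$. The colour singlets have timelike momenta and attach at *singlet vertices*, which are insertions of gauge-invariant local operators. Let $L_0$ be the number of loops at Born level. It is $1$ for the top Yukawa coupling, and $0$ for an $hF^2$ coupling or an off-shell photon on a light-quark line.

We consider graphs with at most $L_0+2$ loops, and a superscript $(l)$ refers to $l$ loops beyond the Born term. If $L_0=1$, every graph has a top loop with a singlet vertex, and contracting that loop leaves at most two loops. The dimension is $d=4-2\epsilon$.

A *bridge* is a line whose removal disconnects a graph. A graph is *amputated* if no bridge cuts off a part that has no singlet vertex and fewer than two external partons. Graphs in which a massless line starts and ends at the same vertex are scaleless and are dropped. If $\mathcal A$ is the sum of connected amputated graphs and $r_i$ is the residue of the propagator of parton $i$, then

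$$
\mathcal M=\Big(\prod_i r_i^{1/2}\Big)\mathcal A. \tag{2.1}
$$

Both $\mathcal M$ and $\mathcal A$ lie in the space $\mathcal V$ of colour-singlet tensors with one physical spin index per parton.

The kinematics are *generic*. This means that we exclude a lower-dimensional subset of the physical region, with the overall scale of the momenta relative to $m_t$ counted as a variable. In particular, no two external momenta are parallel and we are not at a threshold.

### 2.1 The interpolating gauge

Fix a reference frame and a number $c>1$. With $\tilde\partial_\mu=(\partial_0,c^2\partial_a)$ and covariant derivative $\mathcal D_\mu$, the gauge-fixing and ghost terms are

$$
\mathcal L_{\rm gf}=-\frac{1}{2c^2}(\tilde\partial_\mu A^\mu)^2-\bar\chi\,\tilde\partial_\mu\mathcal D^\mu\chi .
$$

Write $k_c^2=k_0^2-c^2\mathbf k^2$ and $\bar k=(k_0,-\mathbf k)$, and leave $+i0$ implicit in every denominator. The ghost propagator is $i/k_c^2$, and the gluon propagator is

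$$
D^{\mu\nu}(k)=\frac{-i}{k^2}\left[g^{\mu\nu}+\frac{c^2-1}{2}\,\frac{k^\mu\bar k^\nu+\bar k^\mu k^\nu}{k_c^2}\right]. \tag{2.2}
$$

In components,

$$
D^{00}=\frac{-ic^2}{k_c^2},\qquad D^{0a}=0,\qquad
D^{ab}=\frac{i(\delta^{ab}-\hat k^a\hat k^b)}{k^2}+\frac{i\,\hat k^a\hat k^b}{k_c^2}. \tag{2.3}
$$

Only transverse gluons have a pole on the light cone. The extra term in Eq. (2.2) is longitudinal at one end, like a K gluon, and it vanishes in Feynman gauge, $c=1$.

We use two standard consequences of BRST symmetry.

**(G1)** The theory is renormalized by minimal subtraction. Its dimensionally regulated on-shell amplitudes (2.1), with or without insertions of gauge-invariant operators, are independent of $c$ and of the frame [15, 16, 20].

**(G2)** The positions of the quark and transverse-gluon poles are gauge independent [21]. For massless fields they therefore stay at $k^2=0$.

Gauge invariance enters the construction only through these two statements and the transversality of the top-quark vacuum polarization.

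### 2.2 Ultraviolet subtraction and local finiteness

Every graph $\Gamma$ is assigned the UV-subtracted integrand

$$
I_\Gamma=\sum_s\,(\Gamma/s)\prod_{\eta\in s}U_\eta . \tag{2.4}
$$

The sum runs over sets $s$, possibly empty, of vertex-disjoint, superficially divergent, one-particle-irreducible (1PI) subgraphs. The counterterm vertex $U_\eta$ is the usual Taylor subtraction, with an auxiliary mass in its denominators and with the finite term that restores the $\overline{\rm MS}$ scheme [18, 22]. The denominators $k^2$ and $k_c^2$ grow alike at large Euclidean momentum, so UV power counting is the covariant one [15].

We use Zimmermann's routing. The momentum flow in $\eta$ is split into the current of a network of unit resistors, driven by the momenta entering $\eta$, and a circulation. The circulation defines the loop momenta of $\eta$. Then $U_\eta$ depends only on $\eta$ and on the flow through it. It is polynomial in the entering momenta, free of IR singularities, and covariant under spatial rotations and reflections.

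Near a pinch surface we use the standard scaling [17]. Soft momenta are $O(\lambda^2)$, and a momentum collinear to $p_i$ is

$$
k=xp_i+y\bar p_i+k_\perp,\qquad x\sim1,\quad y\sim\lambda^2,\quad k_\perp\sim\lambda . \tag{2.5}
$$

An integrand has *degree* $\omega$ if, together with the measure, it is $O(\lambda^\omega)$ up to logarithms. As in Refs. [3, 4, 11], it is *locally finite* if it is UV convergent by power counting and has $\omega>0$ on every pinch surface. Poles that do not pinch the contour are defined by the $i0$ prescription.

Our integrands will be sums of terms that each have $\omega\ge0$. On a given surface it is then enough to combine the terms that have precisely this pinch surface. A term whose own pinch surface is strictly larger loses phase space when restricted to the smaller one.

### 2.3 List of pinch surfaces

We claim that every pinch surface has the following form:

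- The on-shell lines are *soft* lines, with zero momentum, and *jet* lines, which are gluons or light quarks with momentum parallel to one of the $p_i$.
- Contracting all other lines gives a reduced graph with a single *hard vertex* $H$, which contains all the singlet vertices.
- Every other vertex joins soft lines and the lines of at most one jet.

This is the familiar picture, but we must show that the second cone adds nothing to it.

The Landau equations assign a position to each vertex [23]. Soft lines are unconstrained. A line with $k\neq0$ has at most one vanishing denominator $f(k)$, because the two cones meet only at the origin. Its end points differ by $\Delta x=\alpha\,\partial f/\partial k$ with $\alpha\ge0$, and it is contracted if $\Delta x=0$. An uncontracted line that is not soft therefore carries forward in time a momentum in the closed forward light cone. Since $c>1$, this momentum is timelike when $k_c^2=0$, as it is for a top quark.

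The solutions form finitely many smooth families, along which $\Delta x\cdot dk=0$ for every line. Summing over lines and using momentum conservation gives $\sum_j\pm\,x_j\cdot dP_j=0$. Here $P_j$ runs over all external momenta, $x_j$ is the point of attachment, and the sign distinguishes incoming from outgoing particles. By Sard's theorem, at generic kinematics this holds for every allowed variation $dP_j$. Variations at fixed masses show that, after a translation, $x_j=\tau_jP_j$. Thus every external trajectory passes through the origin. A common rescaling of the momenta then gives

$$
\sum_{a=1}^m\tau_a\,q_a^2=0 . \tag{2.6}
$$

Now go through the vertices at negative times, starting from the earliest. By induction, the non-soft lines arriving at a vertex lie on the trajectories of $p_1$ or $p_2$, which meet only at the origin. Their total momentum is therefore a multiple of one $p_i$, possibly zero. A sum of vectors in the forward cone is null only if all of them are null and parallel. So the non-soft lines leaving the vertex belong to the same jet, and no final-state particle is emitted there.

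It follows that $\tau_a\ge0$ for every singlet, and Eq. (2.6) gives $\tau_a=0$. The same induction, run backwards from the latest vertex, shows that a vertex at positive time involves only soft lines and at most one outgoing jet. All remaining vertices with non-soft lines sit at the origin, and each absorbs lines from both incoming jets.

Suppose there are $N\ge2$ such vertices. All top lines are contracted, so the reduced graph has at most two loops. The incoming jets form at least $N-1$ loops, and every outgoing jet shared between these vertices adds another. Hence at most one outgoing jet, $p_j$, is shared. Each of the $N$ vertices emits a timelike momentum, so it emits some other final-state particles in full. In the plane transverse to the beams, the momenta of those emitted by one vertex add up to a multiple of $p_j$, or to zero if no jet is shared. This fails at generic kinematics. Therefore $N=1$, which proves the claim.

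A contracted massless line that is on the light cone over the whole surface will be counted as a soft or jet line, as appropriate. The lines inside reduced vertices are then off shell at a generic point of the surface.

### 2.4 Power counting

Call a polarization of a line in jet $i$ *good* if it is a physical polarization of $p_i$. For gluons this means a vector orthogonal to $p_i$ and $\bar p_i$, and for quarks a spinor annihilated by $\slashed p_i$. The complementary polarizations are *bad*.

By Eqs. (2.3) and (2.5), the gluon propagator is $O(\lambda^{-2})$ between two good polarizations, $O(\lambda^{-1})$ between a good and a bad one, and $O(1)$ between two bad ones. The quark propagator behaves in the same way, since $\slashed k=x\slashed p_i+\slashed k_\perp+y\slashed{\bar p}_i$.

The measure of a jet line is $\lambda^4$ and that of a soft line is $\lambda^8$. Each line, with its measure, therefore scales as $\lambda$ to the sum of the weights of its two ends:

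| end of a line | good jet | bad jet | soft gluon or ghost | soft quark |
|---|---|---|---|---|
| weight | 1 | 2 | 2 | 3 |

Momentum conservation gives $\lambda^{-4}$ at a jet vertex and $\lambda^{-8}$ at a purely soft vertex. Let $W_v$ be the total weight at vertex $v$, counting an external parton as a good end, and let the vertex function be $O(\lambda^{s_v})$. Then

$$
\omega=(W_H-n)+\sum_{v\ne H}\omega_v,\qquad
\omega_v=\begin{cases}W_v-4+s_v,& v\text{ in a jet},\\ W_v-8+s_v,& v\text{ soft}.\end{cases} \tag{2.7}
$$

Every jet ends on $H$, so $W_H\ge n$. We have not integrated the off-shell loops inside the vertices, so in general we know only that $s_v\ge0$.

## 3 Transient infrared singularities

We now examine the vertices that could have $\omega_v<0$. They would give singularities that are absent after the loops inside them are integrated.

A jet vertex has at least two jet ends. A soft line is never a bridge, since it would cut off a tadpole. By Eq. (2.7), only three kinds of vertex can then have $\omega_v<0$: those with two ends, those with three soft bosonic ends, and those with three good jet ends.

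The reduced graph of a pinch surface has at least one loop, since otherwise its jets would be self-energy chains on external legs. A vertex $v\neq H$ therefore contains at most one loop, and it contains none if the reduced graph has two.

### 3.1 Self-energies

A vertex with two ends is a one-loop self-energy. We insert the one-loop self-energies of massless lines in integrated form, summed over the fields in the loop and including their counterterms. They are process-independent functions of one momentum. This is the only integration that we perform ahead of the others.

For soft $k$, the gluon and ghost self-energies are quadratic in $k$ and the quark self-energy is linear, up to logarithms. For massless loops this is dimensional analysis, and for the top loop it follows from transversality. Hence $s_v=4$ or $2$, respectively, and $\omega_v=0$.

For collinear $k$, rotational invariance gives

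$$
\Pi^{\mu\nu}=\Pi_T\,T^{\mu\nu}+\Pi_L^{\mu\nu},\qquad \Sigma=\Sigma_1\slashed k+\Sigma_2\gamma^0 . \tag{3.1}
$$

Here $T$ projects on spatial vectors orthogonal to $\mathbf k$, and $\Pi_L$ lies in the plane spanned by $k$ and the time direction. A bubble with two simple poles is at most logarithmically singular on the light cone, so the same holds for every coefficient in Eq. (3.1).

The physical components $\Pi_T$ and $\Sigma_2$ vanish at $k^2=0$ by (G2). Their integrands have degree $2$ there. In the collinear region this comes from $\lambda^4\lambda^{-4}$ and a factor $\lambda$ at each vertex (see Sec. 3.2), and in the soft region from $\lambda^8\lambda^{-4}\lambda^{-2}$. A derivative with respect to $k_0$ costs at most $\lambda^{-2}$, so the derivatives are at most logarithmically singular. Thus $\Pi_T$ and $\Sigma_2$ are $O(k^2)$ up to logarithms.

Since $\hat k$ differs from the jet axis by $O(\lambda)$, Eq. (3.1) now gives $s_v=2,1,0$ for two, one or no good ends. In each case $\omega_v=0$.

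### 3.2 Three-point vertices

A vertex with three soft bosonic ends requires two loops in the reduced graph. It is therefore an elementary vertex, linear in the soft momenta, with $s_v=2$ and $\omega_v=0$.

Next take a vertex with three good ends in jet $i$, and set its external momenta exactly parallel to $p_i$. Its integrand is invariant if we reflect, all together, the transverse components of its loop momentum $\ell$, of the gluon polarizations and of the Dirac matrices.

There are one or three gluons, so reflecting their polarizations gives a minus sign. A massless quark line carries an odd number of Dirac matrices. Between good spinors, a product vanishes unless it has an odd number of longitudinal ones. The number of transverse Dirac matrices is therefore even, and reflecting them gives no sign. We conclude that

$$
\text{the vertex is odd under}\quad \rho:\ \ell_\perp\to-\ell_\perp . \tag{3.2}
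$$

An elementary vertex has no $\ell$, so it vanishes, giving $s_v=1$ and $\omega_v=0$.

Suppose instead that the vertex is a one-loop 1PI subgraph $\eta$, or its counterterm $U_\eta$. Then $\omega_v=-1$ and the reduced graph has exactly one loop. Because the graph is amputated, $\eta$ must join the external parton to two jet lines that both end on $H$. Hence $W_H\ge n+1$ and $\omega\ge0$. Following the terminology of Ref. [3], we call this a *loop-polarization surface*. By Eq. (3.2), averaging over $\rho$ raises its degree to $\omega\ge1$.

The subgraph $\eta$ has one loop, no singlet vertex and three legs. One leg is an external parton and the other two are massless lines that are not bridges. A graph contains at most one such subgraph. To see this, contract a top loop with a singlet vertex if $L_0=1$, leaving at most two loops. Two disjoint such subgraphs would exhaust these loops, and their internal legs would be bridges. Two overlapping ones would also exhaust them, so their union could have no legs except its external partons. The union would then be the whole graph, which is impossible.

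We can therefore define, for any function $X$ of the loop momenta of a graph,

$$
\langle X\rangle=\tfrac12\,(X+X\circ\rho) \tag{3.3}
$$

if the graph contains such an $\eta$, and $\langle X\rangle=X$ otherwise. The map $\rho$ changes only the circulation in $\eta$, and it preserves the measure.

In summary, every term has $\omega\ge0$. Apart from loop-polarization surfaces, $\omega=0$ requires $W_H=n$ and $\omega_v=0$ for all $v$. We call these surfaces *leading*. Whether a surface is leading depends only on the part of the graph outside $H$.

On a leading surface exactly $n$ lines end on $H$, one from each jet, and only their good polarizations contribute. Each has momentum $p_i+O(\lambda^2)$. Each also has the flavour of its external parton, because a soft quark ending on a jet gives $\omega_v>0$.

## 4 Infrared divergent graphs

On a leading surface, the hard subgraph is a graph for the original process with fewer loops. We use this to subtract the remaining singularities recursively. From here on all parton momenta are counted as outgoing.

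### 4.1 Kernels and cores

We first need a vertex that can stand in for any hard subgraph. For parton $i$, let $\Phi_i^\alpha$ be the gauge-covariant field $F_{0\nu}$, $\psi$ or $\bar\psi$, projected on the good polarization and colour labelled by $\alpha$. We normalize it to have unit tree-level matrix element with that parton. Choose a vector $\zeta$ for which the numbers $\zeta\cdot p_i$ are distinct. For $u\in\mathcal V$, define the gauge-invariant local operator

$$
O[u]=u_{\alpha_1\dots\alpha_n}\prod_{i=1}^n w_i(-i\mathcal D)\,\Phi_i^{\alpha_i},\qquad
w_i(k)=\prod_{j\neq i}\frac{\zeta\cdot(k-p_j)}{\zeta\cdot(p_i-p_j)} . \tag{4.1}
$$

The product in $w_i$ runs over partons of the same species as $i$. The operator is a singlet vertex, carrying the total momentum of the singlets.

Let $V[u]$ be its vertex with exactly $n$ legs, labelled by the $n$ fields. With momentum $p_i$ and a good polarization on leg $i$, it equals $u$. For any other assignment of the partons to its legs it vanishes, because $w_i(p_j)=\delta_{ij}$.

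A *kernel* $K$ is an amputated graph with $V$ as its only singlet vertex, in which $n$ line-disjoint paths lead from $V$ to the $n$ external partons. We write $I_K[u]$ for its integrand (2.4).

A *core* of $\Gamma$ is a subgraph $\gamma$ with $n$ legs, labelled by partons of matching species, that satisfies two conditions. First, $\gamma$ is itself a connected amputated graph for the process. Second, replacing it by $V$ gives a kernel $\Gamma/\gamma$. Different labellings count as different cores.

We need three properties.

**(i)** *Inserting any graph $\gamma$ of the process into any kernel gives an amputated graph.* A bridge outside $\gamma$ is a bridge of the kernel, which is amputated. A bridge inside $\gamma$ that cuts off no singlet vertex cuts off at least two legs of $\gamma$. The paths from these legs reach two different partons.

**(ii)** *If $\gamma'$ is a core of $\Gamma$, the cores of $\Gamma$ contained in $\gamma'$ are exactly the cores of $\gamma'$.* Paths in $\gamma'/\gamma$ can be continued by the paths in $\Gamma/\gamma'$. Conversely, $n$ line-disjoint paths in $\Gamma/\gamma$ use each leg of $\gamma'$ once, so they restrict to paths in $\gamma'/\gamma$.

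**(iii)** *The hard subgraph of a leading surface is a core, labelled by the jets.* The jets supply the paths. The subgraph is amputated because none of its lines has momentum $p_i$ throughout the surface.

A core never contains just part of a self-energy loop. Otherwise two of its legs would join each other or merge into one line, and the paths would not exist. Cores are therefore compatible with the integration in Sec. 3.1.

### 4.2 The subtraction

In $\Gamma$, the legs of a core $\gamma$ carry momenta $k_i$. Let $\pi_\gamma$ subtract from the flow in $\gamma$ the resistor current driven by the differences $k_i-p_i$. The result is a flow in $\gamma$ with on-shell legs $p_i$. This map depends only on $\gamma$ and on the flow through it, and it is the identity when $k_i=p_i$. The loop momenta of $\Gamma$ can be traded, with unit Jacobian, for those of $\Gamma/\gamma$ and those of the on-shell graph $\gamma$.

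We define the subtracted integrand recursively by

$$
R_\Gamma=I_\Gamma-\sum_{\gamma\subsetneq\Gamma}I_{\Gamma/\gamma}\big[R_\gamma\circ\pi_\gamma\big], \tag{4.2}
$$

where the sum runs over cores. A proper core has fewer loops than $\Gamma$, so the recursion ends with $R_\gamma=I_\gamma$ at Born level. The core $\gamma=\Gamma$ contributes $R_\Gamma$ for the identity labelling and zero for the others. Equation (4.2) is therefore equivalent to

$$
I_\Gamma=\sum_{\gamma\subseteq\Gamma}I_{\Gamma/\gamma}\big[R_\gamma\circ\pi_\gamma\big]. \tag{4.3}
$$

We now prove, by induction on the number of loops, that **$\langle R_\Gamma\rangle$ is locally finite for every graph with at most $L_0+2$ loops.**

Each term of $R_\Gamma$ is a product of UV-subtracted graphs in independent loop momenta, so it is UV convergent. For the IR, expand $I_\Gamma$ and the kernels as in Eq. (2.4). Sections 2 and 3 apply to each resulting graph. Let $S$ be a pinch surface of one of the terms.

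*Surfaces inside a core.* Suppose $S$ constrains the loop momenta of $\gamma$ in a counterterm. The kernel and $R_\gamma$ depend on independent variables, so their degrees add. The kernel has $\omega\ge0$. The core has at most $L_0+1$ loops, so $R_\gamma=\langle R_\gamma\rangle$, which has positive degree by induction. The counterterm therefore has positive degree.

In all other cases $S$ is a pinch surface of a term in $I_\Gamma$ or in a kernel. Its degree is positive unless it is a leading or a loop-polarization surface.

*Leading surfaces.* Let $\gamma'$ be the subgraph of $\Gamma$ that contracts to $H$. If $S$ comes from a kernel $\Gamma/\gamma$, then $H$ contains $V$, so $\gamma\subseteq\gamma'$. By (iii), $\gamma'$ is a core, and it is a proper one.

Every UV counterterm vertex lies either inside $H$ or outside it. Fix those outside, and let $J$ be the integrand of everything outside $H$. The terms with this surface and this factor $J$ come from $I_\Gamma$ and from the cores $\gamma\subseteq\gamma'$. Summing over the counterterm vertices inside $H$ and using (ii), we find that they add up to

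$$
J\cdot\Delta(k_1,\dots,k_n),\qquad
\Delta=I_{\gamma'}-\sum_{\gamma\subseteq\gamma'}I_{\gamma'/\gamma}\big[R_\gamma\circ\pi_\gamma\big]. \tag{4.4}
$$

Here the legs of $\gamma'$ carry the momenta $k_i$ and have open polarization indices. The map $\pi_\gamma$ is the same in $\Gamma$ and in $\gamma'$, since it refers only to $\gamma$.

At $k_i=p_i$ and with good polarizations, $\Delta=0$. This is Eq. (4.3) for the graph $\gamma'$, and it holds at every value of the loop momenta of $\gamma'$, including that of the top loop. At a generic point of $S$ the function $\Delta$ is smooth, and $k_i-p_i=O(\lambda^2)$. The good components of Eq. (4.4) therefore have $\omega\ge2$. The bad components have $\omega\ge1$ by Eq. (2.7).

*Loop-polarization surfaces.* We have shown that $R_\Gamma$ has positive degree on every other pinch surface. The same is true of $R_\Gamma\circ\rho$, which differs by a linear change of variables that preserves the loop-polarization surface.

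On that surface, the terms with $\omega=0$ contain the unique subgraph $\eta$, or $U_\eta$, outside the core. Their other factors do not depend on the circulation in $\eta$. By Eq. (3.2) their leading power is odd under $\rho$, and it cancels in $\langle R_\Gamma\rangle$. This completes the proof.

### 4.3 The sum of the counterterms

With $|\Gamma|$ the symmetry factor, define

$$
\mathcal N=\sum_\Gamma\frac1{|\Gamma|}\int\langle R_\Gamma\rangle,\qquad
Z\,u=\sum_K\frac1{|K|}\int I_K[u]. \tag{4.5}
$$

The vector $\mathcal N$ is finite and can be evaluated at $d=4$. The operator $Z=1+O(\alpha_s)$ acts on $\mathcal V$ and does not depend on the hard process.

Integrate Eq. (4.3) in $d$ dimensions and sum over graphs. By (i), a graph with a marked core is the same thing as an arbitrary kernel together with an arbitrary graph of the process. The symmetry factors agree because the legs of the core are labelled. The integrals factorize, and the average (3.3) does not change them. Hence

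$$
\mathcal A=Z\,\mathcal N . \tag{4.6}
$$

It would be laborious to compute $Z$ and the residues $r_i$ at two loops in this gauge, but there is no need to. Apply the same construction to the process whose singlet vertex is the full operator $O[u]$, including its vertices with extra gluons. This process has $L_0=0$. Its amputated amplitude is $Z\mathcal N_Ou$, where $\mathcal N_O=1+O(\alpha_s)$ is defined by Eq. (4.5) and is again locally finite. Writing $\mathcal Fu$ for the renormalized form factor of $O[u]$, we have

$$
\mathcal M=\Big(\prod_ir_i^{1/2}\Big)Z\,\mathcal N,\qquad
\mathcal F=\Big(\prod_ir_i^{1/2}\Big)Z\,\mathcal N_O . \tag{4.7}
$$

Eliminating the common factor gives Eq. (1.2). Explicitly, $\mathcal M=\mathcal F\mathcal C$ with

$$
\begin{aligned}
\mathcal C^{(0)}&=\mathcal N^{(0)},\\
\mathcal C^{(1)}&=\mathcal N^{(1)}-\mathcal N_O^{(1)}\mathcal C^{(0)},\\
\mathcal C^{(2)}&=\mathcal N^{(2)}-\mathcal N_O^{(1)}\mathcal C^{(1)}-\mathcal N_O^{(2)}\mathcal C^{(0)}.
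\end{aligned} \tag{4.8}
$$

The same universal colour operator [25] removes the poles of $\mathcal M$ and of $\mathcal F$. The finite remainder of $\mathcal M$ is therefore the finite remainder of $\mathcal F$ acting on $\mathcal C$ at $d=4$.

By (G1), $\mathcal F$ can be computed in Feynman gauge. Its integrals do not become harder as $n$ grows. Suppose that $j$ lines of the operator vertex belong to the 1PI component containing it. Its remaining lines number at least $n-j$, and each leads to at least one parton. So at most $j$ partons reach that component through other vertices.

If $j=0$, the amputated graph is a tree. At two loops $j\le4$, and $j=4$ gives a product of one-loop integrals. Every irreducible two-loop integral therefore depends on at most three massless momenta and their sum. With massless propagators these are the four-point integrals with one off-shell leg, which are known analytically [24]. If one of the two loops is a top loop, then $j\le2$, and the integral is a function of a single ratio $p_a\cdot p_b/m_t^2$ up to an overall scale.

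### 4.4 Amplitudes without colour singlets

The construction also applies when $m=0$ and $n\ge5$. In Sec. 4.2, the singlet momentum served only to place the operator vertex inside $H$ on surfaces with $\omega=0$. Its valence now does this.

Suppose a vertex of valence at least five lies in a reduced vertex $v\neq H$. If $v$ contains no loop, it has at least five ends, so $\omega_v\ge1$. If $v$ contains one loop, it has at least four ends and the reduced graph has only one loop. Then $v$ cannot be purely soft, and its ends cannot all be jet ends, so again $\omega_v\ge1$.

The operator now carries zero momentum, so it could also appear in a self-energy on an external leg. Through two loops, such a graph contains a line from the operator vertex to itself or a massless vacuum subgraph, and it is scaleless. Equation (4.7) is therefore unchanged. Property (i) still holds, because each side of a bridge of $\gamma$ has at least two legs, and the paths in a kernel prevent a bridge from isolating $V$ with fewer than two partons. Equation (1.2) thus holds for two-loop QCD amplitudes with five or more partons.

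## 5 Conclusions

Equations (3.3) and (4.2) give locally finite integrands for QCD amplitudes with any number of jets, through two orders beyond the Born term. For multi-Higgs production through a top loop, this includes the two- and three-loop amplitudes in all channels. The cancellations take place within each graph and its counterterms, once one-loop self-energies have been inserted. No shift counterterms or local Ward identities are needed. The poles are collected in a form factor whose two-loop integrals involve at most three partons.

Our result is analytic, and finiteness is meant in the power-counting sense of Sec. 2.2. We have not implemented the integrands or evaluated $\mathcal F^{(2)}$. An implementation would also need the UV constants and self-energies of the interpolating gauge, and a treatment of the unpinched thresholds, including those of the second cone. Since $\mathcal C=\mathcal F^{-1}\mathcal M$ is independent of $c$ and of the frame, varying them would test such a calculation.

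The proof does not extend as it stands to a third order beyond the Born term. Two-loop subgraphs can then appear inside jets, and pinch surfaces with several hard vertices arise at generic kinematics [26].

## A Checks

We verify that $\big(\prod_ir_i^{1/2}\big)Z$ has the correct poles at relative order $\alpha_s$, for any $n$. Below, $\int$ means $\int d^dk/(2\pi)^d$ in the $\overline{\rm MS}$ normalization. The singularities of one-loop exchanges and self-energies in this gauge were analysed in Ref. [16].

At this order, the only leading surface has one soft gluon exchanged between partons $i$ and $j$. By Eq. (2.2), the soft limit of the kernel is $\mathbf T_i\cdot\mathbf T_j$ times

$$
g_s^2\,\frac{4\,p_i^\mu D_{\mu\nu}(k)\,p_j^\nu}{(k+p_i)^2(k-p_j)^2}\;\to\;t_{ij}(k)+\varphi_i(k)+\varphi_j(-k), \tag{A.1}
$$

where

$$
t_{ij}(k)=\frac{-4ig_s^2\,p_i\cdot p_j}{k^2(k+p_i)^2(k-p_j)^2},\qquad
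\varphi_i(k)=\frac{ig_s^2(c^2-1)\,p_i\cdot\bar k}{k^2\,k_c^2\,(k+p_i)^2}. \tag{A.2}
$$

Both functions are UV convergent. Near $k=-xp_i$, the terms $t_{ij}$ and $\varphi_i$ tend to $\mp2ig_s^2/[x\,k^2(k+p_i)^2]$. Their collinear singularities cancel, as Eq. (2.7) requires. The right-hand side of Eq. (A.1) therefore has the same poles as the kernel. Using colour conservation, and writing $\simeq$ for equality of poles,

$$
Z^{(1)}\simeq\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\int t_{ij}-\sum_i\mathbf T_i^2\int\varphi_i . \tag{A.3}
$$

The soft limit of $\tfrac12r_i^{(1)}$ is half the exchange (A.1) with $j=i$, namely $\mathbf T_i^2\varphi_i$. The difference between the two has only a collinear pole. Since only physical polarizations propagate in the collinear limit, this pole is fixed by the splitting functions:

$$
\tfrac12r_i^{(1)}-\mathbf T_i^2\int\varphi_i\simeq\frac{\alpha_s}{4\pi\epsilon}\int_0^1dx\left[P_i(x)-\frac{2\mathbf T_i^2}{x}\right]=-\frac{\alpha_s}{4\pi}\,\frac{b_i}{\epsilon}. \tag{A.4}
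$$

Here

$$
P_q=C_F\frac{1+(1-x)^2}{x},\qquad
P_g=C_A\left[\frac{2(1-x)}{x}+x(1-x)\right]+n_fT_R\left[x^2+(1-x)^2\right],
$$

where $P_g$ has been folded using $x\leftrightarrow1-x$. The integrals give $b_q=\tfrac32C_F$ and $b_g=\tfrac{11}{6}C_A-\tfrac23T_Rn_f$.

For quarks we can confirm Eq. (A.4) directly. The longitudinal term in Eq. (2.2) adds $\slashed pB+\bar B\slashed p$ to the self-energy, where

$$
B=\frac{ig_s^2C_F(c^2-1)}{2}\int\frac{(\slashed p+\slashed k)\,\slashed{\bar k}}{k^2\,k_c^2\,(k+p)^2}
$$

and $\bar B$ has the Dirac matrices reversed. This vanishes between on-shell spinors, in agreement with (G2). Acting on $u(p)$, the $\slashed p$ term of $B$ gives $C_F\int\varphi$. In units of $\alpha_sC_F/(4\pi\epsilon)$, the $\slashed k$ term has IR pole $-2$, and the Feynman-gauge residue contributes $+\tfrac12$. The total is $-\tfrac32$, as in Eq. (A.4).

All dependence on $c$ cancels between Eqs. (A.3) and (A.4). Evaluating the scalar triangle gives

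$$
\mathcal M^{(1)}\simeq\frac{\alpha_s}{4\pi}\left[\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\left(\frac2{\epsilon^2}+\frac2\epsilon\ln\frac{\mu^2}{-2p_i\cdot p_j-i0}\right)-\sum_i\frac{b_i}{\epsilon}\right]\mathcal M^{(0)}, \tag{A.5}
$$

with $\mathcal M^{(0)}$ the $d$-dimensional Born amplitude. This is Catani's formula [25]. For $q\bar q\to g+mH$ it reproduces the poles found in Ref. [12].
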